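\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calF{\mathcal{F}}
\def\calP{\mathcal{P}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\Aut{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Counting number fields by their regulator]
{Counting number fields of all degrees by their regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R27; Secondary 11R45, 11R16, 11R21}

\begin{abstract}
Let $N(X)$ be the number of non-CM number fields, of arbitrary degree, whose
regulator is at most $X$. We prove that $N(X)\sim 2e^{2X}$, and we find the
next three terms of the asymptotic expansion. Two of them come from the cubic
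fields of discriminants $-23$ and $-31$. We also obtain an asymptotic formula
in each fixed even degree, and one for the number of distinct values of the
regulator. The results are unconditional.

\bigskip
\noindent{\sc R\'esum\'e.}
Soit $N(X)$ le nombre de corps de nombres non CM, de degr\'e quelconque, dont
le r\'egulateur ne d\'epasse pas $X$. Nous montrons que $N(X)\sim 2e^{2X}$ et
calculons les trois termes suivants du d\'eveloppement asymptotique. Nous
traitons aussi les corps de degr\'e pair fix\'e, ainsi que l'ensemble des
valeurs du r\'egulateur.
\end{abstract}

\maketitle

{\bf Keywords:} regulators, units, Northcott property, counting number fields.

\section{The main result}

Let $K$ be a number field. We denote by $\Z_K$ its ring of integers, by $D_K$
its discriminant, by $U_K$ its group of units, by $r_K$ the rank of $U_K$ and
by $R_K$ its regulator, with $R_K=1$ when $r_K=0$. The word \emph{place} always
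means archimedean place.

The CM fields with a given maximal real subfield are infinite in number and
have bounded regulator, so they have to be left out of any count. Let $\calF$
be the set of isomorphism classes of number fields other than $\Q$ and the CM
fields (imaginary quadratic fields are CM). Put
$$
N(X)=\#\{K\in\calF \mid R_K\le X\},
$$
and let $N_n(X)$ be the number of these fields which have degree $n$. The
finiteness of $N_n(X)$ goes back to Remak \cite{R}. Since the regulator tends
to infinity with the degree (Zimmert \cite{Z}), $N(X)$ is finite too. This is
the Northcott property of the regulator, pointed out by Pazuki
\cite[Theorem 1.1]{P}. Its quantitative form is the following.

\begin{problem}\label{Pb}
Determine the asymptotic behaviour of $N(X)$ as $X\to\infty$.
\end{problem}

Number fields were ordered by their regulator by Sprind\v{z}uk \cite{Sp1,Sp2},
who showed that $N_2(X)\sim 2e^X$. In unit rank $1$ there are also asymptotic
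formulas for orders weighted by their class numbers, due to Sarnak \cite{Sa},
Deitmar and Hoffmann \cite{DH}, and Deitmar and Pavey \cite{DP}. When the degree
varies, one has the inequalities of Silverman \cite{Si}, Friedman \cite{F} and
Akhtari and Vaaler \cite{AV2}, which bound $\log|D_K|$ in terms of $R_K$. Their
constants grow faster than exponentially with the degree, and we know of no
earlier proof even of $\log N(X)=O(X)$.

Let $\theta_1$ and $\theta_2$ be the real roots of $Z^3-Z-1$ and $Z^3-Z^2-1$.
The fields $k_1=\Q(\theta_1)$ and $k_2=\Q(\theta_2)$ have discriminants $-23$
and $-31$. Set
$$
\gamma_1=\frac1{2\log\theta_1}=1.778\ldots,\qquad
\gamma_2=\frac1{2\log\theta_2}=1.308\ldots
$$
Here is the answer to Problem \ref{Pb}.

\begin{theorem}\label{T:main}
As $X\to\infty$,
$$
N(X)=2e^{2X}+\frac{8\pi}{\sqrt{23}}\,e^{\gamma_1X}+4e^{3X/2}
+\frac{8\pi}{\sqrt{31}}\,e^{\gamma_2X}+O\bigl(e^{5X/4}\bigr).
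$$
\end{theorem}

The first term counts totally complex quartic fields. Thus almost all fields of
$\calF$, ordered by regulator, have degree $4$. The second and fourth terms
count totally complex quadratic extensions of $k_1$ and $k_2$. The third is
shared between cubic and quartic fields.

For a number field $k$, put
$$
\mu(k)=2^{r_k}R_k .
$$

\begin{theorem}\label{T:degree}
{\rm(i)} Let $n\ge6$ be even, and let $\mu_n$ be the minimum of $\mu(k)$ over
the fields $k$ of degree $n/2$ with at most one complex place. There exist
$C_n>0$ and $\varrho_n<1$ such that
$$
N_n(X)=C_ne^{X/\mu_n}+O_n\bigl(e^{\varrho_nX/\mu_n}\bigr).
$$

{\rm(ii)} The total number of fields with $R_K\le X$ which have odd degree
$\ge5$, or are totally real of degree $\ge3$, is at most
$\exp\bigl(O(\sqrt X(\log X)^4)\bigr)$.
\end{theorem}

The constant $C_n$ is given by \eqref{E:Cn}, and the degrees $3$, $4$ and $6$
are written out in \S\ref{S:examples}. For the families in (ii) we obtain only
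this upper bound, not an asymptotic formula.

In the next statement no field is excluded.

\begin{corollary}\label{C:values}
The number of real numbers $\le X$ which are the regulator of some number field
is $2e^{2X}+O(e^{\gamma_1X})$.
\end{corollary}

Two lemmas from the geometry of numbers are proved in \S\ref{S:lemmas}.
Theorem \ref{T:main} is proved in \S\ref{S:proof}, and the other two statements
in \S\ref{S:other}. Examples follow in \S\ref{S:examples}.

The principle of the proof is that, outside a set of subexponential size, the
unit group of $K$ differs by a group of rank $1$ from that of a subfield $k$,
and $k$ itself lies in a set of subexponential size. A single unit, with a
dominant conjugate, then determines both $K$ and $R_K$. The only non-elementary
results we use are two inequalities of Friedman
\cite[Theorem B and Corollary, p.~620]{F}, valid for every number field:
\begin{equation}\label{E:Friedman}
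R_K>0.205,\qquad R_K\ge 0.0031\exp\bigl(0.241\,[K:\Q]\bigr).
\end{equation}

\section{Two elementary lemmas}\label{S:lemmas}

For a place $v$, we write $|\cdot|_v$ for the ordinary absolute value in a
corresponding embedding, and $\delta_v\in\{1,2\}$ for the local degree.

The first lemma is a weak form of results of Costa and Friedman \cite{CF} and
Akhtari and Vaaler \cite{AV1} on relative units. We include the short proof.

\begin{lemma}\label{L:unit}
Let $k\subset K$ be number fields with $s=r_K-r_k\ge1$. There is a unit
$\eta\in U_K$, not in $k$, such that
$$
\log|\eta|_w\le s\,(R_K/R_k)^{1/s}\quad\hbox{for every place $w$ of $K$.}
$$
\end{lemma}

\begin{proof}
Put $\ell_K(\varepsilon)=(\delta_w\log|\varepsilon|_w)_w$. Then
$\Lambda_K=\ell_K(U_K)$ is a lattice in the hyperplane $H_K$ defined by
$\sum_wx_w=0$. Define $\pi:H_K\to H_k$ by $\pi(x)_v=\sum_{w\mid v}x_w$. We have
$\pi\circ\ell_K=\ell_k\circ\mathrm{N}_{K/k}$, so that
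$$
[K:k]\Lambda_k\subset\pi(\Lambda_K)\subset\Lambda_k .
$$
Fix a place $v_1$ of $k$. Above each place $v$ of $k$ select a place $w(v)$ of
$K$, and let $W$ be the set of the $s$ remaining places. The linear forms
$x_w$ ($w\in W$) and $\pi(x)_v$ ($v\ne v_1$) are obtained from the $x_w$
($w\neq w(v_1)$) by a unimodular substitution. They are therefore coordinates
on $H_K$ in which $\Lambda_K$ has covolume $R_K$.

As $\pi(\Lambda_K)$ has covolume at least $R_k$, the lattice
$\Lambda_K\cap\ker\pi$ has covolume at most $R_K/R_k$ in the coordinates $x_w$
($w\in W$). By Minkowski's theorem it contains a vector $x=\ell_K(\eta)\ne0$
with $|x_w|\le(R_K/R_k)^{1/s}$ for $w\in W$. The relation $\pi(x)=0$ bounds the
other coordinates as required. Finally $\eta\notin k$, because $\pi$ is
injective on $\ell_K(U_k)$.
\end{proof}

We say that a pair $(k,v_0)$ is \emph{admissible} if $k$ is a number field with
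$r_k\ge1$, $v_0$ is a place of $k$, and all the other places of $k$ are real.
For such a pair we write $d=[k:\Q]$, $r=r_k$ and $\delta=\delta_{v_0}$, so that
$d=r+\delta$. For $u\in U_k$ and $T\ge1$, let $\calB(u,T)$ be the set of
$b\in\Z_k$ such that
$$
|b|_{v_0}\le T|u|_{v_0}^{1/2}\qquad\hbox{and}\qquad
|b|_v<2|u|_v^{1/2}\quad(v\ne v_0).
$$

\begin{lemma}\label{L:box}
Let $(k,v_0)$ be admissible, $u\in U_k$ and $T\ge1$.

{\rm(i)} We have $\#\calB(u,T)\le 5^r(4T)^\delta$.

{\rm(ii)} We have
$$
\#\calB(u,T)=\frac{2\pi^{\delta-1}4^r}{\sqrt{|D_k|}}\,T^\delta
+O_k\bigl(T^{\delta(1-1/d)}\bigr).
$$

{\rm(iii)} A proper $\Q$-subspace of $k$ contains $O_k(T^{\delta(1-1/d)})$
elements of $\calB(u,T)$.
\end{lemma}

\begin{proof}
The inequalities define a convex region $\Omega\subset k\otimes\mathbb R$. It
is the product of $r$ intervals and, at $v_0$, of an interval or a disc.

Cut each of the $r$ intervals into five equal parts. Cut the interval at $v_0$,
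or the square circumscribed about the disc, into
$\lceil3T\rceil^\delta\le(4T)^\delta$ equal intervals or squares. At every
place $v$ the parts have diameter less than $|u|_v^{1/2}$. If $b,b'\in\Z_k$ lie
in the same part at every place, then $|\mathrm N_{k/\Q}(b-b')|<1$, whence
$b=b'$. This proves (i).

Since $u$ is a unit, the volume of $\Omega$ is $2\cdot4^rT$ if $\delta=1$ and
$\pi4^rT^2$ if $\delta=2$. The covolume of $\Z_k$ is
$2^{1-\delta}\sqrt{|D_k|}$. Multiplication by a unit preserves $\Z_k$ and
volumes. By Dirichlet's theorem there is a unit $\xi$ such that all the radii
of $\xi\Omega$ are $O_k(\rho)$, where $\rho=T^{\delta/d}$. For a convex region
of diameter $O_k(\rho)$, the number of points of $\Z_k$ differs from the
quotient of the volume by the covolume by $O_k(\rho^{d-1})$, and any hyperplane
contains $O_k(\rho^{d-1})$ of these points. This proves (ii) and (iii).
\end{proof}

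The bound (i) does not involve the discriminant or the units of $k$. This is
what will allow us to sum over $k$.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We view all fields inside $\overline\Q$. The constants $\kappa_i$ are positive
and absolute.

We shall use the following remark three times. Let $c>0$, and let $F(X)$ count
the fields of regulator $\le X$ in some family. If $F(X)=O(e^{cX})$, then
\begin{equation}\label{E:powers}
\sum_{j\ge2}F(X/j)=O\bigl(e^{cX/2}+Xe^{cX/3}\bigr)=O\bigl(e^{cX/2}\bigr),
\end{equation}
because the terms with $j>5X$ vanish by \eqref{E:Friedman}.

\medskip
{\tt First step.} We reduce to fields having a subfield whose unit rank is one
less than their own.

Let $K/k$ be an extension of degree $m\ge2$, and let $g_v$ be the number of
places of $K$ above the place $v$ of $k$. Then $g_v=m$ if $v$ is complex,
$g_v\ge m/2$ if $v$ is real, and
$$
r_K-r_k=\sum_v(g_v-1).
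$$
The equality $g_v=1$ forces $m=2$, with $v$ real and becoming complex in $K$.
Hence $r_K=r_k$ only if $K$ is a CM field. Similarly, if $r_K=r_k+1$ and
$r_k\ge1$, then $K/k$ is quadratic, exactly one place $v_0$ of $k$ splits in
$K$, and $(k,v_0)$ is admissible.

For an admissible pair, let $\calE(k,v_0)$ be the set of quadratic extensions
of $k$ in which $v_0$ is the only place that splits. Let $E(k,v_0;X)$ be the
number of those with regulator $\le X$. None of these extensions is a CM field.
Indeed, if $v_0$ is real they have a real place. If $v_0$ is complex, their
subfield $k$ is neither totally real nor CM.

Let $X\ge1$, let $n_0\ge2$ be an integer, and put $H=n_0\sqrt{5X}$. Let
$\mathcal A$ be the set of algebraic integers of degree $\le n_0$ all of whose
conjugates have modulus $\le e^H$. Bounding the coefficients of minimal
polynomials gives
$$
\#\mathcal A\le n_0^2\bigl(3\cdot2^{n_0}e^{n_0H}\bigr)^{n_0}.
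$$
Let $\calS=\calS(n_0,X)$ be the set of fields of degree $\le n_0$ which are
generated by at most $\log_2n_0$ elements of $\mathcal A$. Then
\begin{equation}\label{E:S}
\#\calS\le\exp\bigl(\kappa_1n_0^4\sqrt X\bigr).
\end{equation}

We claim that every $K\in\calF$ with $[K:\Q]\le n_0$ and $R_K\le X$ satisfies
one of the following conditions:
\begin{itemize}
\item[(a)] $K\in\calS$;
\item[(b)] $K\in\calE(k,v_0)$ for an admissible pair with $k\in\calS$;
\item[(c)] $r_K=1$.
\end{itemize}
Start from $k=\Q$. As long as $r_K-r_k\ge2$, replace $k$ by $k(\eta)$, where
$\eta$ is given by Lemma \ref{L:unit}. Since $R_K/R_k\le5X$ by
\eqref{E:Friedman}, and $2\le s\le n_0$, we have $\eta\in\mathcal A$. The
degree of $k$ at least doubles each time. So the process stops after at most
$\log_2n_0$ steps, at a field $k\in\calS$ with $r_K-r_k\le1$. If $r_K=r_k$,
then $K=k$, because $K$ is not CM. If $r_K=r_k+1$, then (b) or (c) holds
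according as $r_k\ge1$ or $r_k=0$. The claim is proved.

In the rest of this section $X$ is large and $n_0=\lfloor5\log X\rfloor$. By
\eqref{E:Friedman}, every field with $R_K\le X$ has degree at most $n_0$.

\medskip
{\tt Second step.} We compute the regulator of a field $K\in\calE(k,v_0)$.

Let $\tau$ be the non-trivial automorphism of $K/k$. The group $U_K/U_k$ has
rank $1$. We call $K$ \emph{regular} if this group is torsion-free.

Suppose that $\xi\in U_K\setminus U_k$ has a power in $U_k$. Then
$\zeta=\xi/\tau(\xi)$ is a root of unity, with $\zeta\ne1$ and
$\tau(\zeta)=\zeta^{-1}$. If $\zeta=-1$, then $\xi^2\in U_k$ and $K=k(\xi)$,
which leaves at most $2^{r+1}$ possibilities for $K$. Otherwise $K=k(\zeta)$.
The order $m$ of $\zeta$ then satisfies $\sqrt{m/2}\le\varphi(m)\le2d$.
Therefore at most $2^{r+1}+8d^2$ fields of $\calE(k,v_0)$ fail to be regular.

Let $w_1,w_2$ be the places of $K$ above $v_0$. For $\varepsilon\in U_K$,
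define $t(\varepsilon)\ge1$ by
$$
\log t(\varepsilon)=\tfrac12\bigl|\log|\varepsilon|_{w_1}
-\log|\varepsilon|_{w_2}\bigr| .
$$
This is the absolute value of a homomorphism on $U_K/U_k$. The unit
$\varepsilon/\tau(\varepsilon)$ has modulus $1$ at all places other than
$w_1,w_2$. By Kronecker's theorem, $t(\varepsilon)>1$ if and only if
$\varepsilon$ has infinite order modulo $U_k$.

Assume now that $K$ is regular and that $\varepsilon$ generates $U_K/U_k$. We
show that
\begin{equation}\label{E:reg}
R_K=\delta\,\mu(k)\log t(\varepsilon).
\end{equation}
Fundamental units $u_1,\dots,u_r$ of $k$, together with $\varepsilon$, form a
fundamental system for $K$. For each place $w$ of $K$, let $C_w$ be the column
of the values of $\delta_w\log|\cdot|_w$ on these $r+1$ units. Then $R_K$ is
the absolute value of the determinant of the $C_w$, $w\ne w_2$. Since
$\sum_wC_w=0$, we have
$$
C_{w_1}=\tfrac12(C_{w_1}-C_{w_2})-\tfrac12\sum_{w\nmid v_0}C_w .
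$$
So we may replace $C_{w_1}$ by $\frac12(C_{w_1}-C_{w_2})$, whose entries are
$0,\dots,0,\pm\delta\log t(\varepsilon)$. The complementary minor is
$\det\bigl(2\log|u_i|_v\bigr)_{i,\,v\ne v_0}=\pm2^rR_k$, and \eqref{E:reg}
follows.

\medskip
{\tt Third step.} We count the fields of $\calE(k,v_0)$.

Let $\calU$ be a set of representatives for the classes of $U_k/U_k^2$ which
are positive at every $v\ne v_0$, so that $1\le\#\calU\le2^{r+1}$. Write
$\mu=\mu(k)$ and
\begin{equation}\label{E:c}
c(k,v_0)=\frac{\pi^{\delta-1}4^r\,\#\calU}{\sqrt{|D_k|}}\cdotp
\end{equation}
We shall prove the uniform bound
\begin{equation}\label{E:uniform}
E(k,v_0;X)\le\kappa_2^{\,d}\,e^{X/\mu}\qquad(X>0)
\end{equation}
and the asymptotic formula
\begin{equation}\label{E:asymp}
E(k,v_0;X)=c(k,v_0)\,e^{X/\mu}+O_k\bigl(e^{(1-1/d)X/\mu}\bigr).
\end{equation}
Lattice point counts of the same kind are used for Salem numbers in
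\cite{BLMT,GG}.

Consider the pairs $(u,\pm b)$ with $u\in\calU$, $b\in\Z_k$ and
$|b|_v<2|u|_v^{1/2}$ for all $v\ne v_0$. At $v_0$, write the roots of
$Z^2-bZ+u$ as $y\sqrt u$ and $y^{-1}\sqrt u$ with $|y|\ge1$, and put
$t(u,b)=|y|$. Since $b=(y+y^{-1})\sqrt u$, we have
\begin{equation}\label{E:t}
t(u,b)-1\le|b|_{v_0}|u|_{v_0}^{-1/2}\le t(u,b)+1 .
\end{equation}
The polynomial $Z^2-bZ+u$ has non-real roots at each $v\ne v_0$, and there is
at least one such place. It is therefore irreducible over $k$. If $t(u,b)>1$,
its roots at $v_0$ have different moduli. A root $\varepsilon$ then generates a
field $K\in\calE(k,v_0)$, and $\varepsilon$ is a unit with
$t(\varepsilon)=t(u,b)$.

Conversely, let $K\in\calE(k,v_0)$. Relative norms of units are positive at
every $v\ne v_0$. So each class of $U_K/U_k$ has a representative
$\varepsilon$, unique up to sign, whose relative norm $u$ lies in $\calU$. Let
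$b$ be its relative trace. If the class has infinite order, then
$b^2-4u$ is non-zero and $K=k(\sqrt{b^2-4u})$, so $(u,\pm b)$ is one of our
pairs. This pair determines $\{\pm\varepsilon,\pm\tau(\varepsilon)\}$, and
$\tau(\varepsilon)=u/\varepsilon$. Hence the pairs with $t(u,b)>1$ which
produce $K$ correspond bijectively to the elements of infinite order of
$U_K/U_k$, taken up to inversion.

Put $T=e^{X/(\delta\mu)}$, and let $P(X)$ be the number of pairs with
$1<t(u,b)\le T$. By \eqref{E:reg}, a regular field $K$ is produced by exactly
$\lfloor X/R_K\rfloor$ of them. Each of the finitely many other fields is
produced by $O_k(X)$ of them. If $E^*(X)$ counts the regular fields with
$R_K\le X$, we get
\begin{equation}\label{E:P}
E^*(X)\le P(X)=\sum_{j\ge1}E^*(X/j)+O_k(X).
\end{equation}
By \eqref{E:t} and Lemma \ref{L:box}(i),
$$
P(X)\le\sum_{u\in\calU}\#\calB(u,T+1)\le2^{r+1}5^r(8T)^\delta .
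$$
Adding the fields which are not regular, we obtain \eqref{E:uniform}.

By \eqref{E:t} again, for given $u$ the set of $b$ with $t(u,b)\le T$ lies
between $\calB(u,T-1)$ and $\calB(u,T+1)$. Those with $t(u,b)=1$, which include
$b=0$, lie in the finite set $\calB(u,2)$. As $b$ is taken up to sign and
$\delta-1\le\delta(1-1/d)$, Lemma \ref{L:box}(ii) gives
$$
P(X)=c(k,v_0)T^\delta+O_k\bigl(T^{\delta(1-1/d)}\bigr).
$$
Since $d\ge2$, formula \eqref{E:asymp} now follows from \eqref{E:P} and
\eqref{E:powers}.

\medskip
{\tt Fourth step.} We show that only $k_1$ and $k_2$ matter in case (b).

Let $\varepsilon$ be a unit of a complex cubic field with
$1<\varepsilon\le3/2$ in the real embedding. Its minimal polynomial has the
form $f=Z^3-aZ^2+bZ-1$, and $\varepsilon$ is its only real root. The conditions
$f(1)<0$, $f(-1)<0$ and $f(3/2)\ge0$ read
$$
b\le a-1,\qquad a+b\ge-1,\qquad 18a-12b\le19 .
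$$
They imply $0\le a\le1$, and then $(a,b)=(0,-1)$ or $(1,0)$. So $\varepsilon$
is $\theta_1$ or $\theta_2$. It follows that $\theta_i$ is the fundamental unit
of $k_i$, that $\mu(k_i)=1/\gamma_i$, and that every other complex cubic field
has $\mu(k)>2\log(3/2)>0.81$.

The other fields $k$ occurring in admissible pairs are the real quadratic
fields, for which $\mu(k)\ge2\log\frac{1+\sqrt5}2>0.96$, and fields with
$r_k\ge2$, for which $\mu(k)>0.82$ by \eqref{E:Friedman}. Consider the fields
satisfying (a), or satisfying (b) with $k$ isomorphic neither to $k_1$ nor to
$k_2$. By \eqref{E:S} and \eqref{E:uniform}, their number is at most
\begin{equation}\label{E:rest}
\exp\bigl(\kappa_1n_0^4\sqrt X\bigr)
\bigl(1+n_0\kappa_2^{\,n_0}e^{X/0.81}\bigr)=O\bigl(e^{5X/4}\bigr).
\end{equation}

For $k=k_i$ the place $v_0$ is the complex one, and we may take
$\calU=\{1,\theta_i\}$. Hence $c(k_i,v_0)=8\pi/\sqrt{|D_{k_i}|}$. A sextic
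field with two distinct cubic subfields is their compositum. So only finitely
many sextic fields contain two distinct subfields each isomorphic to $k_1$ or
$k_2$. As $k_1$ and $k_2$ have no non-trivial automorphism, the remaining
members of $\calE(k_1,v_0)\cup\calE(k_2,v_0)$ are pairwise non-isomorphic. By
\eqref{E:asymp}, these two families contribute
\begin{equation}\label{E:sextic}
\frac{8\pi}{\sqrt{23}}\,e^{\gamma_1X}+\frac{8\pi}{\sqrt{31}}\,e^{\gamma_2X}
+O\bigl(e^{2\gamma_1X/3}\bigr)
\end{equation}
to $N(X)$. Note that $2\gamma_1/3<5/4$.

\medskip
{\tt Fifth step.} We turn to case (c), where $K$ is real quadratic, complex
cubic or totally complex quartic. From now on, $Y=e^X$.

A real quadratic field with $R_K\le X$ is generated by a root of $Z^2-aZ\pm1$
with $|a|\le Y+1$. There are $O(Y)$ such fields.

Next we count the polynomials $f=Z^3-aZ^2+bZ-1\in\Z[Z]$ having a real root
$\varepsilon\in(1,Y]$ and two non-real roots. They are irreducible, since
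$\pm1$ is not a root. If $\varepsilon>1$ is a root of $f$ and $p$ is the sum of
the other two, then
$$
a=\varepsilon+p,\qquad b=\varepsilon p+\varepsilon^{-1},
$$
and these two roots are non-real exactly when $p^2<4/\varepsilon$, that is,
when $|b-\varepsilon^{-1}|<2\sqrt\varepsilon$. So our polynomials satisfy
$$
0\le a<Y+2,\qquad|b|<2\sqrt{a+2}+1 .
$$
Conversely, let $\kappa_3\le a\le Y-1$ and $|b|\le2\sqrt a-1$, with $\kappa_3$
large enough. Then $f(a-1)<0<f(a+1)$. So $f$ has a root $\varepsilon$ with
$|\varepsilon-a|<1$, and this root satisfies
$|b-\varepsilon^{-1}|<2\sqrt\varepsilon$. The number of our polynomials is
therefore
$$
\sum_{1\le a\le Y}4\sqrt a+O(Y)=\tfrac83Y^{3/2}+O(Y).
$$
A complex cubic field $K$ accounts for exactly $\lfloor X/R_K\rfloor$ of them,
one for each positive power of its fundamental unit which is $\le Y$. By
\eqref{E:powers}, the number of complex cubic fields with $R_K\le X$ is
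\begin{equation}\label{E:cubic}
\tfrac83Y^{3/2}+O(Y).
\end{equation}

\medskip
{\tt Sixth step.} We count totally complex quartic units.

Let $f=Z^4-aZ^3+bZ^2-cZ+1\in\Z[Z]$ have no real root. Then
$$
f=(Z^2-pZ+M)(Z^2-qZ+M^{-1}),\qquad M\ge1,\quad p^2<4M,\quad q^2<4/M,
$$
with real $p$, $q$ and $M=M(f)$, and
$$
a=p+q,\qquad b=M+M^{-1}+pq,\qquad c=pM^{-1}+qM .
$$
With $m=\max\{|a|,|c|\}$, we deduce
\begin{equation}\label{E:abc}
|b-M|<5,\qquad m<2\bigl(M^{1/2}+M^{-1/2}\bigr),\qquad m^2/4<M+3<b+8 .
\end{equation}
Let $\calP$ be the set of these polynomials with $1<M(f)\le Y$. They are
irreducible, because a factorisation over $\Z$ would be into two quadratic
factors with constant term $1$, giving $M=1$.

In the other direction, we check that $f$ has no real root when
$b\ge m^2/4+6$. For real $x$ with $|x|\ge1$,
$$
x^{-2}f(x)>\bigl(|x|-m/2\bigr)^2+6-m/|x| .
$$
The right-hand side is at least $2$ if $|x|\ge m/4$. If $|x|<m/4$, it is at
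least $m^2/16+6-m=(m/4-2)^2+2$. The case $0<|x|<1$ follows on exchanging $a$
and $c$, and $f(0)=1$.

So, for given $(a,c)$, every integer $b$ with $m^2/4+6\le b\le Y-5$ gives an
element of $\calP$, while every element of $\calP$ has $m^2/4-8<b<Y+5$. The
number of suitable $b$ is thus $\max\{Y-m^2/4,0\}+O(1)$, and it is zero for
$m\ge2\sqrt Y+2$.

There are $8m$ pairs $(a,c)$ for each $m\ge1$, and four of them have $a=\pm c$.
Put $L=2\sqrt Y$ and $S=\lfloor L\rfloor(\lfloor L\rfloor+1)=L^2+O(L)$. Then
$$
\sum_{1\le m\le L}8m\Bigl(Y-\frac{m^2}4\Bigr)=L^2S-\frac{S^2}2
=\frac{L^4-(L^2-S)^2}2=8Y^2+O(Y)
$$
and
$$
\sum_{1\le m\le L}4\Bigl(Y-\frac{m^2}4\Bigr)=\frac23L^3+O(L^2).
$$
If $\calP_0$ denotes the subset of $\calP$ where $a=\pm c$, we conclude that
\begin{equation}\label{E:calP}
\#\calP=8Y^2+O(Y),\qquad\#\calP_0=\tfrac{16}3Y^{3/2}+O(Y).
\end{equation}

\medskip
{\tt Seventh step.} We pass from quartic units to quartic fields, and conclude.

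Call a totally complex quartic field \emph{special} if it is CM or contains a
root of unity other than $\pm1$. We claim that only $O(Y)$ elements of $\calP$
define special fields. Let $\varepsilon$ be a root of such a polynomial and
$K=\Q(\varepsilon)$.

If $K$ is CM, then $\varepsilon/\overline\varepsilon$ is a root of unity of
order $\le12$. The number $\varepsilon\overline\varepsilon$ is a real quadratic
unit of norm $1$ and of trace $M+M^{-1}\le Y+1$. This leaves $O(Y)$ values for
their product $\varepsilon^2$. If $K$ is special but not CM, it contains
$\Q(i)$ or $\Q(\sqrt{-3})$. Over that field $\varepsilon$ is a root of
$Z^2-\beta Z+\zeta$, where $\zeta$ is a root of unity and $\beta$ is an
algebraic integer with $|\beta|\le2\sqrt Y$. This again leaves $O(Y)$
possibilities, and the claim follows.

Let $K\in\calF$ be totally complex quartic. It has no real quadratic subfield,
so every unit of infinite order generates it. If $\varepsilon$ is a fundamental
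unit, $\zeta$ a root of unity in $K$ and $j\ge1$, the minimal polynomial $f$ of
$\zeta\varepsilon^{\pm j}$ has $M(f)=e^{jR_K}$. In particular there are
$O(Y^2)$ such fields with $R_K\le X$, of which $O(Y)$ are special. By the claim
and by \eqref{E:powers}, all but $O(Y)$ elements of $\calP$ are minimal
polynomials of fundamental units of non-special fields.

A non-special field has four fundamental units $\pm\varepsilon^{\pm1}$. Their
minimal polynomials have coefficients
\begin{equation}\label{E:four}
(a,b,c),\quad(-a,b,-c),\quad(c,b,a),\quad(-c,b,-a).
\end{equation}
These are four distinct triples if $a\ne\pm c$, and two if $a=\pm c\ne0$. Only
$O(Y)$ elements of $\calP$ have $a=c=0$. By \eqref{E:calP}, the number of
totally complex quartic fields in $\calF$ with $R_K\le X$ is
\begin{equation}\label{E:quartic}
\tfrac14\bigl(\#\calP-\#\calP_0\bigr)+\tfrac12\#\calP_0+O(Y)
=2Y^2+\tfrac43Y^{3/2}+O(Y).
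\end{equation}

The families counted in \eqref{E:sextic}, \eqref{E:cubic} and \eqref{E:quartic}
have different degrees, so they are disjoint. By the first step, every other
field counted by $N(X)$ is real quadratic or is covered by \eqref{E:rest}.
Adding up, with $\frac83+\frac43=4$, we obtain Theorem \ref{T:main}. \qed

\section{Proofs of Theorem \ref{T:degree} and Corollary \ref{C:values}}
\label{S:other}

\subsection{Fields of given degree}\label{SS:degree}

A field satisfying (b) has even degree and a complex place. The fields of
Theorem \ref{T:degree}(ii) have unit rank at least $2$, so they satisfy neither
(b) nor (c). They therefore satisfy (a), and (ii) follows from \eqref{E:S} with
$n_0=\lfloor5\log X\rfloor$.

Let now $n=2d\ge6$, and apply the first step with $n_0=n$. Case (c) does not
occur, and $\#\calS\le\exp(O_n(\sqrt X))$. The fields $k$ of degree $d$ with at
most one complex place belong to $\calF$. Hence only finitely many of them have
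$\mu(k)$ below a given bound. So $\mu_n$ is attained by finitely many fields,
which we call \emph{minimal}, and all the others have $\mu(k)\ge\mu_n'$ for
some $\mu_n'>\mu_n$. By \eqref{E:uniform}, case (a) and the non-minimal fields
$k$ in case (b) contribute at most $\exp\bigl(X/\mu_n'+O_n(\sqrt X)\bigr)$.

A field of degree $n$ with two distinct minimal subfields is their compositum,
and there are finitely many such fields. Apart from these, the isomorphism
classes arising from a minimal field $k$ correspond to the orbits of $\Aut(k)$
on the disjoint union of the sets $\calE(k,v_0)$, taken over the $v_0$ for
which $(k,v_0)$ is admissible.

Almost all these orbits are free. Indeed, suppose that $g\in\Aut(k)$, $g\ne1$,
extends to an automorphism of a regular field $K$. Let $(u,\pm b)$ be the pair
attached to a generator $\varepsilon$ of $U_K/U_k$. The extension of $g$ sends
$\varepsilon$ to $\xi\varepsilon^{\pm1}$ with $\xi\in U_k$. So it fixes
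$$
b^2/u=\mathrm{Tr}_{K/k}(\varepsilon)^2/\mathrm N_{K/k}(\varepsilon).
$$
Thus $g(b)=\omega b$, where $\omega\in k$ is one of the two square roots of
$g(u)/u$. As $g\ne1$, this equation defines a proper $\Q$-subspace of $k$. By
Lemma \ref{L:box}(iii), there are $O_k(e^{(1-1/d)X/\mu_n})$ such fields $K$
with $R_K\le X$.

Part (i) now follows from \eqref{E:asymp}, with
\begin{equation}\label{E:Cn}
C_n=\sum_k\frac1{\#\Aut(k)}\sum_{v_0}c(k,v_0).
\end{equation}
Here $k$ runs over the minimal fields up to isomorphism, $v_0$ runs over the
places for which $(k,v_0)$ is admissible, and $c(k,v_0)$ is defined by
\eqref{E:c}. \qed

\subsection{Values of the regulator}

Let $K$ be a CM field of degree $\ge4$ with maximal real subfield $k$. Then
$R_K$ is $\mu(k)$ or $\mu(k)/2$ \cite[Proposition 4.16]{W}, and in particular
$R_k\le R_K$. By the fifth step and Theorem \ref{T:degree}(ii), there are
$O(Y)$ totally real fields of regulator $\le X$. So $\Q$ and the CM fields give
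$O(Y)$ values $\le X$. The upper bound in Corollary \ref{C:values} now follows
from Theorem \ref{T:main}.

For the lower bound, let $f\in\calP$ have roots $z,\overline z,z',\overline{z'}$
with $|z|^2=M$. Its cubic resolvent is
$$
h=Z^3-bZ^2+(ac-4)Z-(a^2+c^2-4b).
$$
The roots of $h$ are $M+M^{-1}$ and the two numbers $2\,\mathrm{Re}(zz')$ and
$2\,\mathrm{Re}(z\overline{z'})$, which lie in $[-2,2]$. Suppose that
$f\notin\calP_0$ and that $h$ has a root $y\in\Z$. Since
$h(\pm2)=-(a\mp c)^2$, we have $y\ne\pm2$. If $|y|\le1$, the equation $h(y)=0$
determines $b$ from $a$, $c$ and $y$. Otherwise $y=M+M^{-1}$, so the integer
$j=b-y=pq$ satisfies $|j|\le3$, and
$$
jy^2-acy+a^2+c^2-4j=0 .
$$
As $(a,c)\ne(0,0)$, this leaves at most two values of $y$ for each $j$. There
are $O(Y)$ pairs $(a,c)$. Hence $h$ is irreducible for all but $O(Y^{3/2})$
elements of $\calP$.

When $h$ is irreducible, $M$ determines $h$, hence $b$ and $(a\pm c)^2$, hence
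the set of triples \eqref{E:four}, hence the field defined by $f$. So, with
$O(Y^{3/2})$ exceptions, the fields counted in \eqref{E:quartic} have pairwise
distinct regulators. This proves Corollary \ref{C:values}. \qed

\section{Families of examples}\label{S:examples}

\subsection{Cubic and quartic fields}

From \eqref{E:cubic} and Theorem \ref{T:degree}(ii) we get
$$
N_3(X)=\tfrac83e^{3X/2}+O(e^X).
$$
The argument of \S\ref{SS:degree} applies unchanged to quartic fields of unit
rank $\ge2$, with $k$ real quadratic. Put $\phi=(1+\sqrt5)/2$. The only minimal
field is $\Q(\sqrt5)$, with $\mu=2\log\phi=0.962\ldots$, and the others have
$\mu\ge2\log(1+\sqrt2)>1.7$. For $\Q(\sqrt5)$ there are two automorphisms and
two choices of $v_0$, each with $\#\calU=2$. Together with \eqref{E:quartic},
this gives
$$
N_4(X)=2e^{2X}+\frac43e^{3X/2}+\frac8{\sqrt5}\,e^{X/(2\log\phi)}+O(e^X).
$$

\subsection{Sextic fields}

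The fields counted in \eqref{E:sextic} have degree $6$, and all other sextic
fields are covered by \eqref{E:rest}. Therefore
$$
N_6(X)=\frac{8\pi}{\sqrt{23}}\,e^{\gamma_1X}
+\frac{8\pi}{\sqrt{31}}\,e^{\gamma_2X}+O\bigl(e^{5X/4}\bigr).
$$
In particular, almost all non-CM sextic fields, ordered by regulator, contain
the cubic field of discriminant $-23$.

Up to finitely many exceptions, these are the fields $K=k_1(\varepsilon)$ with
$\varepsilon^2-b\varepsilon+u=0$, where $u\in\{1,\theta_1\}$,
$b\in\Z[\theta_1]$ and $|b|<2\sqrt u$. Let $z$ be a non-real conjugate of
$b^2/u$ (or $b^2/u$ itself if it is rational). In the notation of the third
step, $z=(y+y^{-1})^2$, so that $|z|+|z-4|=2(|y|^2+|y|^{-2})$. When $K$ is
regular and $\varepsilon$ generates $U_K/U_{k_1}$, formula \eqref{E:reg}
becomes
$$
R_K=2\log\theta_1\cdot\operatorname{arcosh}\frac{|z|+|z-4|}4\cdotp
$$
Take for instance $u=\theta_1$ and $b=\theta_1^{-2}$. Then
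$b^2-4u=-\theta_1^{-4}(3+4\theta_1+4\theta_1^2)$ has norm $-19$, so
$D_K=-19\cdot23^2=-10051$. Here $|z|=2.0198\ldots$ and $|z-4|=2.2494\ldots$,
and the formula gives $0.2052\ldots$ We recover the field which, by \cite{F},
has the smallest regulator of all number fields.

\begin{thebibliography}{99}

\bibitem{AV1} S. Akhtari and J. D. Vaaler, \emph{Independent relative units of
low height}, Acta Arith. \textbf{202} (2022), 389--401.

\bibitem{AV2} S. Akhtari and J. D. Vaaler, \emph{Lower bounds for regulators of
number fields in terms of their discriminants}, arXiv:2112.15268.

\bibitem{BLMT} M. Belolipetsky, M. Lal\'{\i}n, P. G. P. Murillo and
L. Thompson, \emph{Counting Salem numbers of arithmetic hyperbolic
$3$-orbifolds}, arXiv:2001.07851.

\bibitem{CF} A. Costa and E. Friedman, \emph{Ratios of regulators in totally
real extensions of number fields}, J. Number Theory \textbf{37} (1991),
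288--297.

\bibitem{DH} A. Deitmar and W. Hoffmann, \emph{Asymptotics of class numbers},
Invent. Math. \textbf{160} (2005), 647--675.

\bibitem{DP} A. Deitmar and M. Pavey, \emph{Class numbers of orders in complex
quartic fields}, Math. Ann. \textbf{338} (2007), 767--799.

\bibitem{F} E. Friedman, \emph{Analytic formulas for the regulator of a number
field}, Invent. Math. \textbf{98} (1989), 599--622.

\bibitem{GG} F. G\"otze and A. Gusakova, \emph{On the distribution of Salem
numbers}, arXiv:1904.03068.

\bibitem{P} F. Pazuki, \emph{Heights and regulators of number fields and
elliptic curves}, Publ. Math. Besan\c{c}on (2014), no.~2, 47--62;
arXiv:1406.0120.

\bibitem{R} R. Remak, \emph{\"Uber Gr\"ossenbeziehungen zwischen Diskriminante
und Regulator eines algebraischen Zahlk\"orpers}, Compositio Math. \textbf{10}
(1952), 245--285.

\bibitem{Sa} P. Sarnak, \emph{Class numbers of indefinite binary quadratic
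forms}, J. Number Theory \textbf{15} (1982), 229--247.

\bibitem{Si} J. H. Silverman, \emph{An inequality relating the regulator and
the discriminant of a number field}, J. Number Theory \textbf{19} (1984),
437--442.

\bibitem{Sp1} V. G. Sprind\v{z}uk, \emph{The distribution of the fundamental
units of real quadratic fields}, Acta Arith. \textbf{25} (1974), 405--409.

\bibitem{Sp2} V. G. Sprind\v{z}uk, \emph{``Almost every'' algebraic
number-field has a large class-number}, Acta Arith. \textbf{25} (1974),
411--413.

\bibitem{W} L. C. Washington, \emph{Introduction to cyclotomic fields}, second
edition, Graduate Texts in Mathematics 83, Springer, 1997.

\bibitem{Z} R. Zimmert, \emph{Ideale kleiner Norm in Idealklassen und eine
Regulatorabsch\"atzung}, Invent. Math. \textbf{62} (1981), 367--380.

\end{thebibliography}

\end{document}
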